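\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cases,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbf b}
\newcommand{\ww}{\mathbf w}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\,\mathrm d}

\title{\textbf{Intermediate magnetohydrodynamic shocks without heat conduction: threshold analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when intermediate magnetohydrodynamic shock waves have viscous profiles, that is, heteroclinic orbits of the five-dimensional system
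\[
\mu\ww'=\ww-\bb,\quad \nu\bb'=v\bb-\ww-\cc,\quad \lambda v'=v+p+\tfrac12|\bb|^2-j .
\]
The four intermediate shocks that share the same fluxes are conjectured to acquire their profiles all at once, at a single value of the resistivity $\nu$. We prove this for ideal gases without heat conduction and with adiabatic exponent at most $2$, and for isentropic and isothermal gases. The amplitudes are arbitrary, the profiles need not be coplanar, and every physically admissible pair of viscosities is allowed. The threshold is the only resistivity at which the two middle states are joined by a coplanar profile. We estimate it from both sides and show that it can vanish.

\medskip
\noindent\textbf{Mathematics Subject Classifications:} 35C07, 35L67, 34C37, 76W05.

\noindent\textbf{Keywords:} magnetohydrodynamics, intermediate shock, viscous profile, heteroclinic bifurcation, first-order reduction.
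\end{abstract}

\section{Introduction}\label{section-1}

This paper deals with the equations for plane waves in an electrically conducting gas:
\begin{subnumcases}{\label{eq-pde}}
\rho_t+(\rho v)_x=0,\\
(\rho v)_t+\big(\rho v^2+p+\tfrac12|\bb|^2\big)_x=\lambda v_{xx},\\
(\rho\ww)_t+(\rho v\ww-a\bb)_x=\mu\ww_{xx},\\
\bb_t+(v\bb-a\ww)_x=\nu\bb_{xx}.
\end{subnumcases}
The density is $\rho$, the velocity is $(v,\ww)\in\mathbb R\times\mathbb R^2$, and the magnetic field is $(a,\bb)$, with $a\neq0$ constant. The positive constants $\lambda$, $\mu$, and $\nu$ are the longitudinal viscosity, the shear viscosity, and the resistivity. The gas is either barotropic, with $p=K\rho^\gamma$, or ideal and without heat conduction. In the second case the total energy $E=\frac{p}{\gamma-1}+\frac12\rho(v^2+|\ww|^2)+\frac12|\bb|^2$ satisfies
\begin{equation}\label{eq-energy}
E_t+\big(v(E+p+\tfrac12|\bb|^2)-a\,\bb\cdot\ww\big)_x=(\lambda vv_x+\mu\ww\cdot\ww_x+\nu\bb\cdot\bb_x)_x .
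\end{equation}

Up to four constant states $u_0,\dots,u_3$ carry the same fluxes through a standing shock. The transitions $0\to1$ and $2\to3$ are the fast and the slow shock. Their viscous profiles were obtained by Germain~\cite{Ge-59} and by Conley and Smoller~\cite{CS-74}; see also~\cite{He-84}. The other four transitions cross the Alfv\'en speed and are called intermediate. Their physical relevance has long been debated~\cite{FK-01,Wu-87}, and one reason is that the existence of their profiles depends on the dissipation coefficients.

Kulikovskii and Lyubimov~\cite{KL-61} studied coplanar flows with neither shear viscosity nor heat conduction. The problem is then two-dimensional, and intermediate profiles appear when $\nu/\lambda$ passes a critical value. Freist\"uhler and Szmolyan~\cite{FS-95} treated the full system by geometric singular perturbation theory. When shear viscosity and heat conductivity are small compared with $\lambda$ and $\nu$, they proved that the profiles of all intermediate shocks with given fluxes arise in a global heteroclinic bifurcation. The same picture is conjectured to hold without smallness assumptions: there should be a threshold for $\nu/\lambda$ above which all these shocks have profiles and below which none has. We refer to~\cite{FFR-01,FR-02} for the conjecture and for numerical evidence. Another two-dimensional case, that of coplanar isentropic flow without magnetic diffusion, was analyzed by Barker, Lafitte, and Zumbrun~\cite{BLZ-10}. We know of no proof when $\lambda$, $\mu$, and $\nu$ are comparable, although $\mu/\lambda=3/4$ for a gas without bulk viscosity.

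We prove the conjecture for the gases described above, with $\gamma\le2$ in the ideal case. A positive heat conductivity is not covered here, and that case remains open outside the regime of~\cite{FS-95}.

Our strategy comes from the work of Mu\~noz-Hern\'andez, Sovrano, and Taddei~\cite{MST-23} on wavefronts of a degenerate reaction-diffusion system. After one integration, they construct a semi-wavefront for every value of the parameter and take one of its monotone components as the independent variable. A comparison argument for the resulting singular first-order problem gives a half-line of admissible parameters, with an exceptional profile at its endpoint. Their reduced problem is scalar, as in the classical phase-plane studies of shock layers~\cite{Gi-51,KL-61}. Ours is a system, and a single orbit has to obstruct all the others in dimension five. The new point is that the two graphs given by the reduction bound an invariant region, even though we compare on each of them only where it lies beyond the other.

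\subsection{Shock profiles: assumptions and statement of main results}

We work in the frame of the shock and choose units and orientation so that $\rho v=1$ and $a=1$. This leaves $\mu/\lambda$ unchanged. After one integration and a transverse Galilean transformation, \eqref{eq-pde} becomes
\begin{subnumcases}{\label{eq-sys}}
\mu\ww'=\ww-\bb,\\
\nu\bb'=v\bb-\ww-\cc,\\
\lambda v'=v+p+\tfrac12|\bb|^2-j,\label{eq-v}
\end{subnumcases}
for $u(\xi)=(\ww,\bb,v)\in\mathbb R^4\times(0,+\infty)$. Here $j$ and $\cc=(c,0)$ are constants of integration. For the ideal gas, \eqref{eq-energy} says that the specific internal energy equals
\[
Q:=\tfrac12v|\bb|^2-\bb\cdot\ww+\tfrac12|\ww|^2-\cc\cdot\bb+\tfrac12v^2-jv+e,
\]
with one more constant $e$. We make the following assumptions.
\begin{enumerate}[labelwidth=20pt,align=left]
\item[$(A_1)$] $vp=gQ+h(v)$. Either $g=\gamma-1\in(0,1]$ and $h=0$ (ideal gas), or $g=0$ and $h(v)=Kv^{1-\gamma}$ with $K>0$ and $\gamma\geq1$ (barotropic gas).
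\item[$(A_2)$] $c>0$, and \eqref{eq-sys} has four rest points $u_0,\dots,u_3$ with positive pressure and with $v_0>v_1>1>v_2>v_3>0$.
\item[$(A_3)$] $0<\mu\leq\lambda$.
\end{enumerate}
Condition $(A_2)$ is the usual configuration in which four distinct intermediate shocks are present. Condition $(A_3)$ holds for every Newtonian fluid, since $\lambda-\frac43\mu\geq0$ is the bulk viscosity.

We write $\ww=(w,\tilde w)$ and $\bb=(b,\tilde b)$. A subscript $i$ denotes the value at $u_i$. Thus $\ww_i=\bb_i=(b_i,0)$, where $b_i=c/(v_i-1)$ and $b_2<b_3<0<b_0<b_1$.

\begin{definition}[Profile]
A profile of the shock $i\to k$ is a solution of~\eqref{eq-sys} with $u(-\infty)=u_i$ and $u(+\infty)=u_k$. It is coplanar if $\tilde w=\tilde b=0$. The shock is intermediate if $i\in\{0,1\}$ and $k\in\{2,3\}$.
\end{definition}

\begin{theorem}\label{th-main}
Under $(A_1)$--$(A_3)$, there is $\nu_*\in[0,+\infty)$ with the following properties, for $\nu>0$:
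\begin{itemize}[nosep,leftmargin=*]
\item if $\nu<\nu_*$, no intermediate shock has a profile;
\item if $\nu=\nu_*$, the shock $1\to2$ has a profile, and the other three intermediate shocks have none;
\item if $\nu>\nu_*$, all four intermediate shocks have profiles.
\end{itemize}
The shock $1\to2$ has a coplanar profile if and only if $\nu=\nu_*$. This profile is unique up to shifts, and $w$, $b$, $v$ decrease strictly along it. The ratio $\nu_*/\lambda$ is a continuous nonincreasing function of $\mu/\lambda$. With
\[
\alpha:=1-g(v_1-1)>0,\qquad \beta:=\min\{b_1,|b_2|\},
\]
and a constant $M>0$ independent of $\lambda$ and $\mu$, we have
\begin{equation}\label{eq-est}
\frac{\lambda}{M}-\mu\leq\nu_*\leq\max\left\{0,\ \frac{12c^2}{\alpha\beta^4}\,\lambda-\Big(1-\frac{3c}{\beta}\Big)\mu\right\}.
\end{equation}
\end{theorem}

In particular, the threshold is positive when $\mu/\lambda$ is small. Remark~\ref{rem-zero} shows that it can vanish for any prescribed value of $\mu/\lambda$.

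\subsection{Organization of the paper}

Section~\ref{section-2} recalls the gradient structure of~\eqref{eq-sys} and derives some pointwise inequalities. In Section~\ref{section-3}, we shoot backward from $u_2$ and sort the resistivities into three classes. For one class we construct all four intermediate profiles. In Section~\ref{section-4}, the first-order reduction excludes profiles for the other two classes and identifies the threshold.

\section{Preliminary results}\label{section-2}

Conditions $(A_1)$--$(A_3)$ are in force from now on. A dot denotes $\mathrm d/\mathrm dv$, and points of the invariant coplanar subspace are written $(w,b,v)$. Set
\begin{gather*}
Y:=b-w,\qquad Z:=c+w-vb,\qquad T:=Y+Z=c-(v-1)b,\\
\Pi:=j-v-\tfrac12|\bb|^2,\qquad N:=\Pi-p,\qquad (y,z,n):=(Y/\mu,\,Z/\nu,\,N/\lambda).
\end{gather*}
Then $(w,b,v)'=-(y,z,n)$ and $(Q_w,Q_b,Q_v)=-(Y,Z,\Pi)$. Along solutions,
\begin{equation}\label{eq-YZ}
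Y'=y-z,\qquad Z'=vz+\Phi,\qquad\text{where }\Phi:=bn-y.
\end{equation}
Our comparison argument depends on the signs of the two functions
\begin{equation}\label{eq-SF}
S:=vN-gYZ,\qquad F:=S+vbY.
\end{equation}
Along coplanar solutions, $\Pi'=n+bz$ and $Q'=Yy+Zz+\Pi n$. Since $vN=v\Pi-gQ-h$, this gives
\begin{equation}\label{eq-S'}
S'=n\big(v-(1+g)\Pi+\dot h-gbY\big)+vbz-g(Zy+vYz).
\end{equation}

Let $P:=v^gQ$ for the ideal gas and $P:=Q+\int_1^vp$ for the barotropic gas. Then \eqref{eq-sys} takes the gradient form that goes back to Germain~\cite{Ge-59}:
\[
Du'=v^{-g}\nabla P,\qquad D=\operatorname{diag}(\mu,\mu,\nu,\nu,\lambda).
\]
Hence $P$ increases strictly along nonconstant solutions, and $p>0$ along every profile. The rest points lie on the hyperbola $\ww=\bb=\cc/(v-1)$. Let $R(v)$ and $P_H(v)$ be the restrictions of $-N$ and $P$ to it. Then $\dot P_H=v^gR$ and $P_H(1^-)=+\infty$. At coplanar points with $v\ne1$,
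\begin{equation}\label{eq-P}
P=P_H(v)+\frac{v^g}{2}\Big(Y^2+\frac{T^2}{v-1}\Big).
\end{equation}
We write $W^s$ and $W^u$ for stable and unstable manifolds.

\begin{lemma}\label{lem-rest}
The only rest points are $u_0,\dots,u_3$. They are hyperbolic, and:
\begin{enumerate}[nosep,label=$(\roman*)$]
\item the zeros of $R$ are simple, and $R<0$ exactly on $(v_3,v_2)\cup(v_1,v_0)$; thus $P_0<P_1$ and $P_2<P_3$;
\item $\dim W^s(u_i)=i$, and within the coplanar subspace these dimensions are $0,1,1,2$;
\item the coplanar stable eigenvector at $u_2$ has signs $(+,+,+)$. At $u_1$, the left and right stable eigenvectors have signs $(+,+,-)$, and the $b$-component of the right one exceeds its $w$-component.
\end{enumerate}
\end{lemma}

\begin{proof}
For the barotropic gas, $R=v+p-j+\frac{c^2}{2(v-1)^2}$ is strictly convex on each side of $v=1$. For the ideal gas, with $X=v-1$,
\begin{equation}\label{eq-quartic}
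2X^2vR=X^2\big[(2+g)v^2-2(1+g)jv+2ge\big]+c^2\big(1+(1-g)X\big)
\end{equation}
is a quartic. In both cases $(A_2)$ accounts for all zeros and gives $(i)$.

The coplanar Jacobian at $u_i$ is
\[
\operatorname{diag}(\mu,\nu,\lambda)^{-1}H,\qquad H=\begin{bmatrix}1&-1&0\\-1&v_i&b_i\\0&b_i&-N_v\end{bmatrix}.
\]
Its eigenvalues are real and have the signs of the pivots of $H$, which are $1$, $v_i-1$, and $\dot R(v_i)$. The linearization in $(\tilde w,\tilde b)$ is the upper left $2\times2$ block. This proves $(ii)$. The signs in $(iii)$ follow from the Perron--Frobenius theorem, after changing the sign of the third coordinate at $u_1$. The last assertion follows from the first row.
\end{proof}

Let $\mathcal E$ be the set of points whose backward orbit enters $\{P<\min_iP_i\}$. The sets $\mathcal E$ and $W^u(u_0)$ are open, invariant, and disjoint.

\begin{lemma}\label{lem-dich}
Every point outside $\mathcal E$ belongs to $W^u(u_i)$ for some $i$.
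\end{lemma}

\begin{proof}
On $\{P\geq\min_iP_i\}$ we have $p\geq k v^{-\gamma}$ for some $k>0$, and $\gamma\geq1+g$. Moreover,
\[
P_v=v^g\big(p+v+\tfrac12|\bb|^2-j\big),\qquad \nabla_{\ww}P=v^g(\ww-\bb).
\]
Hence the subset where $|\nabla P|\leq1$ is compact. Outside this subset, $P'\geq k_1|u'|$ with $k_1>0$. So the part of the backward orbit lying outside it has finite length, and the orbit is bounded. The lower bound on $P$ then keeps $v$ away from $0$. A precompact half-orbit of a gradient system with finitely many rest points converges to one of them.
\end{proof}

\begin{lemma}\label{lem-amp}
We have $(1+g)v_2>g$ and $\alpha>0$.
\end{lemma}

\begin{proof}
Only the ideal gas needs a proof. Denote the roots of~\eqref{eq-quartic} by $x_0>x>0>-s>-s_3$. By Vieta's formulas,
\begin{equation}\label{eq-vieta}
c^2=(2+g)x_0xss_3,\qquad \frac1s+\frac1{s_3}=1-g+\frac1x+\frac1{x_0}.
\end{equation}
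Since $p_i=\Pi_i$, a direct computation gives
\[
Q_2-Q_1=sp_2+xp_1+(x+s)A,\qquad A:=\frac{c^2}{xs}-\frac{s-x}{2}.
\]
Using $v_ip_i=gQ_i$, we obtain
\begin{equation}\label{eq-hug}
p_2\big(1-(1+g)s\big)=p_1\big(1+(1+g)x\big)+g(x+s)A.
\end{equation}
Suppose that $(1+g)s\geq1$. As $g\leq1$, \eqref{eq-vieta} gives $x_0>s$, and so $c^2/(xs)>(2+g)s^2>s$. Then $A>0$, which contradicts~\eqref{eq-hug}. Thus $(1+g)s<1$, which is the first claim. Now $1+g<1/s<1-g+2/x$ gives $gx<1$, which is the second.
\end{proof}

\begin{lemma}\label{lem-ineq}
The following hold.
\begin{enumerate}[nosep,label=$(\roman*)$]
\item Let $\bar u$ be coplanar, and let $u$ be any point with the same $v\geq v_2$. With bars denoting values at $\bar u$,
\begin{equation}\label{eq-tan}
vN\leq v\bar N+g\bar Y(w-\bar w)+(g\bar Z-v\bar b)(b-\bar b).
\end{equation}
\item At a coplanar point, $p>0$ if $v\geq v_1$, and also if $b\leq b_1$ and $T\geq0$.
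\item At a coplanar point, $S>0$ if $v=v_1$ and $0\leq b<b_1$. Moreover,
\[
S\geq\tfrac12\alpha v(\beta^2-b^2)\qquad\text{if }0\leq b\leq\beta\text{ and }v_2\leq v\leq v_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For fixed $v$, the function $vN$ is a quadratic polynomial in $(\ww,\bb)$, with leading part
\[
-\tfrac12\big((1+g)v-g\big)|\bb|^2-\tfrac g2|\bb-\ww|^2.
\]
It is concave by Lemma~\ref{lem-amp}, and the right side of~\eqref{eq-tan} is its tangent plane at $\bar u$.

$(ii)$ We may assume that the gas is ideal. If $v\geq v_1$, then $P\geq P_H(v)\geq P_0>0$ by~\eqref{eq-P}. Let $v\leq v_1$, $b\le b_1$, and $T\ge0$. The affine function $T(\cdot,v)$ is then nonnegative on $[b,b_1]$, and $\Pi(b_1,\cdot)\geq p_1$ on $[v,v_1]$. Therefore
\[
Q(w,b,v)\geq Q(b,b,v)\geq Q(b_1,b_1,v)\geq Q_1>0.
\]

$(iii)$ We have $S=\Sigma(b,v)+\frac g2Z^2$, where $\Sigma:=vN(b,b,v)-\frac g2T^2$ is concave in $v$. Moreover,
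\[
\Sigma(b,v_i)=\tfrac12v_i\big[b_i^2-b^2-g(v_i-1)(b_i-b)^2\big].
\]
This is at least $\frac12\alpha v_1(b_1^2-b^2)$ for $i=1$ and $0\leq b\leq b_1$. It is at least $\frac12v_2(b_2^2-b^2)$ for $i=2$. Both claims follow.
\end{proof}

\section{Existence of profiles}\label{section-3}

In Sections~\ref{sub-pos} and~\ref{sub-neg}, all points and orbits are coplanar. By Lemma~\ref{lem-rest}, exactly two nonconstant orbits tend to $u_2$ as $\xi\to+\infty$. We call $\Gamma$ the one with $Y,Z,N>0$ near $u_2$, and $\Gamma^-$ the one with $Y,Z,N<0$ near $u_2$.

\subsection{The semi-profile on the positive half-line}\label{sub-pos}

\begin{proposition}\label{prop-semi}
For every $\nu>0$, after a shift, $\Gamma$ satisfies $b(0)=0$ and $Y,Z,S,F>0$ on $[0,+\infty)$. Moreover, $\Gamma^-\subset\mathcal E$.
\end{proposition}

\begin{proof}
The product $YZ$ vanishes to second order at $u_2$, so $S>0$ on $\Gamma$ for large $\xi$. Let $(\xi_0,+\infty)$ be the maximal interval on which $Y,Z,S>0$ and $b<0$. On it $N>0$, and $p>0$ by Lemma~\ref{lem-ineq}$(ii)$. The orbit is therefore monotone, with $b_2<w<b<0$ and $v_2<v<j$. No rest point has $v>v_2$ and $b\leq0$, so $\xi_0$ is finite.

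From~\eqref{eq-YZ} and~\eqref{eq-S'},
\[
F'=n\big(v-(1+g)(\Pi+bY)+\dot h\big)+y(vb-gZ)-(1+g)vYz.
\]
We substitute $Y(vb-gZ)=F-vN$ and $\Pi+bY=p+(F+gYZ)/v$, and obtain
\[
F'-\Big(\frac1\mu-\frac{(1+g)n}{v}\Big)F=-n\Big[\Big(\frac\lambda\mu-1\Big)v+(1+g)\Big(p+\frac{gYZ}{v}\Big)-\dot h\Big]-(1+g)vYz .
\]
The right side is negative, by $(A_3)$ and because $\dot h\leq0$. Thus $e^{-\xi/\mu}v^{-1-g}F$ decreases strictly to $0$, and $S\geq F>0$ on $[\xi_0,+\infty)$.

If $Z(\xi_0)=0$, then $Z'=bn-y<0$ at $\xi_0$, because either $b<0$, or $b=0$ and $Y=c$. This is impossible, so $Z(\xi_0)>0$. Likewise, $Y(\xi_0)=0$ would give $Y'=-z<0$. Hence $b(\xi_0)=0$.

Near $u_2$, the orbit $\Gamma^-$ lies in the set $\{w\leq b_2,\ b\leq b_2,\ v\leq v_2\}$. On its three faces we have $Y\leq0$, $Z\leq0$, and $N\leq0$, respectively, the last by~\eqref{eq-tan} with $\bar u=u_2$. The set is thus backward invariant. It contains no rest point other than $u_2$, so $\Gamma^-\subset\mathcal E$ by Lemma~\ref{lem-dich}.
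\end{proof}

\subsection{Extension to the negative half-line}\label{sub-neg}

We first describe regions through which an orbit can only have come from $u_0$.

\begin{lemma}\label{lem-trap}
Let $u_*=(w_*,b_*,v_*)$ satisfy $v_2\leq v_*\leq v_1$, $0<b_*\leq b_1$, $Z=0$, and $\Phi\geq0$. Then:
\begin{enumerate}[nosep,label=$(\roman*)$]
\item along the line $\{b=b_*,\ Z=0\}$, we have $\dot\Phi>0$ for $v_*\leq v\leq1+c/b_*$;
\item either $b_*<b_1$ or $u_*=u_1$;
\item $W^u(u_0)$ contains every point, other than $u_1$, of
\[
\mathcal O(u_*):=\{w\leq b_*,\quad 0\leq b\leq b_*,\quad v_*b\leq w+c\leq vb_*,\quad v\geq v_*\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the segment in $(i)$ we have $Y=T\geq0$, so $p>0$. Wherever $\Phi\geq0$, we also have $N\geq0$ and $\Pi>0$. At such points
\[
v\dot p=-p-g(\Pi+b_*Y)+\dot h<0,\qquad \dot\Phi=b_*\Big(\frac1\mu-\frac{1+\dot p}{\lambda}\Big)>0.
\]
This proves $(i)$. If $b_*=b_1$, the segment ends at $u_1$, where $\Phi=0$. It is then a single point, which proves $(ii)$.

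For $(iii)$, we check that the backward field $(y,z,n)$ points weakly inward on each face of the polyhedron $\mathcal O(u_*)$.
\begin{itemize}[nosep,leftmargin=*]
\item On $w=b_*$, $b=0$, and $b=b_*$, we have $Y\leq0$, $Z\geq0$, and $Z\leq0$, respectively.
\item On $w+c=v_*b$, we have $Z\leq0$ and $Y=c-(v_*-1)b\geq0$. Hence $y\geq v_*z$.
\item On $w+c=vb_*$, we have
\begin{equation}\label{eq-face}
N(w,b,v)-N(w,b_*,v)=\tfrac12\big[b_*^2-b^2-g(b_*-b)^2\big]\geq0.
\end{equation}
Hence $b_*n-y\geq\Phi(w,b_*,v)\geq0$, by $(i)$.
\item The face $v=v_*$ is the triangle with vertices $(w,b)=(w_*,b_*)$, $(w_*,0)$, and $(-c,0)$. At these vertices $N\geq0$, by the hypothesis, by~\eqref{eq-face}, and by Lemma~\ref{lem-ineq}$(iii)$, respectively. By concavity, $N\geq0$ on the triangle.
\end{itemize}
So $\mathcal O(u_*)$ is backward invariant. Backward orbits in it are bounded, since $N<0$ for large $v$. They converge to $u_0$ or $u_1$, and the second limit requires $u_*=u_1$. In that case $\mathcal O(u_1)-u_1$ lies in the closed octant with signs $(-,-,+)$. The tangent plane of $W^u(u_1)$ is the kernel of the left stable eigenvector, and by Lemma~\ref{lem-rest}$(iii)$ it meets this octant only at the origin. Hence no nonconstant backward orbit in $\mathcal O(u_1)$ converges to $u_1$.
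\end{proof}

Let $(\tau,+\infty)$, with $\tau\geq-\infty$, be the maximal interval on which $\Gamma$ satisfies
\begin{equation}\label{eq-tau}
Y>0,\qquad Z>0,\qquad S>0,\qquad b<b_1,\qquad v<v_1 .
\end{equation}
We classify the resistivities by what happens at $\tau$:
\begin{align*}
\mathcal A&:=\{\nu>0:\ \tau\in\mathbb R,\text{ and }v(\tau)=v_1\text{ or }Z(\tau)=0\},\\
\mathcal B&:=\{\nu>0:\ \tau\in\mathbb R,\text{ and }b(\tau)=b_1\text{ or }S(\tau)=0\},\\
\mathcal C&:=\{\nu>0:\ \tau=-\infty\}.
\end{align*}

\begin{proposition}\label{prop-ABC}
The sets $\mathcal A$, $\mathcal B$, $\mathcal C$ are disjoint and cover $(0,+\infty)$. If $\nu\in\mathcal A$, then $\Gamma$ is a profile of $0\to2$. If $\nu\in\mathcal C$, then $\Gamma$ is a profile of $1\to2$ along which $Y,Z,N,S,F>0$. Membership in $\mathcal A$, and membership in $\mathcal B$, persist under small admissible changes of $\nu,\mu,\lambda,e,K$.
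\end{proposition}

\begin{proof}
If $\tau=-\infty$, then $\Gamma$ is monotone and bounded, and its limit at $-\infty$ can only be $u_1$. For $\xi<0$ we have $F\geq S>0$, which completes this case. From now on $\tau$ is finite.

\smallskip\noindent\emph{Step 1. $Y(\tau)>0$.} For $\tau\geq0$ this is part of Proposition~\ref{prop-semi}. If $\tau<0$ and $Y(\tau)=0$, then $Y'(\tau)\geq0$ forces $Z(\tau)=0$. Since $b(\tau)>0$ and
\begin{equation}\label{eq-T}
T=(v_1-1)(b_1-b)+b(v_1-v)=(1-v_2)(b-b_2)-b(v-v_2),
\end{equation}
we get $\Gamma(\tau)=u_1$, which is impossible.

\smallskip\noindent\emph{Step 2. If $v(\tau)=v_1$, then $b<b_1$, $S>0$, $v'<0$ at $\tau$, and $\Gamma\subset W^u(u_0)$.} The first inequality follows from $T(\tau)>0$. The second follows from Proposition~\ref{prop-semi} or Lemma~\ref{lem-ineq}$(iii)$, and it implies the third. The point $\Gamma(\min\{\tau,0\})$ belongs to $\mathcal O(u_1)$, so Lemma~\ref{lem-trap} applies.

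\smallskip\noindent\emph{Step 3. If $Z(\tau)=0$, then $b<b_1$, $S>0$, $Z'>0$ at $\tau$, and $\Gamma\subset W^u(u_0)$.} Here $\tau<0$ and $\Phi=Z'\geq0$ at $\tau$. By Step~1, $S=vN>0$ there. Lemma~\ref{lem-trap} with $u_*=\Gamma(\tau)$ gives $b(\tau)<b_1$ and $\Gamma\subset W^u(u_0)$. If $Z'(\tau)=0$, then $\Gamma$ is tangent to the line of Lemma~\ref{lem-trap}$(i)$, and $Z''(\tau)=\dot\Phi\,v'<0$. This contradicts~\eqref{eq-tau}.

\smallskip\noindent\emph{Step 4. If $S(\tau)=0$, then $S'(\tau)>0$.} We know that $\tau<0$ and that $Y,Z,b>0$ on $[\tau,0)$. Put $\eta:=Y/b$ and $\zeta:=T/b=c/b+1-v$. On $[\tau,0)$ we have $\zeta'>0$ and
\[
\eta'=\frac\eta\mu-\frac{(1-\eta)(\zeta-\eta)}{\nu},\qquad
\eta''=\Big(\frac1\mu+\frac{1+\zeta-2\eta}{\nu}\Big)\eta'-\frac{(1-\eta)\zeta'}{\nu}.
\]
Since $\zeta>\eta$, the inequality $\eta'\leq0$ implies $\eta<1$ and $\eta''<0$. It would therefore persist up to $\xi=0$, whereas $\eta(0^-)=+\infty$. Hence $\eta'>0$ on $[\tau,0)$.

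We insert $n=(S+gYZ)/(\lambda v)$ in~\eqref{eq-S'} and use $g\dot h=0$. This gives $S'=mS+vbZG$, where $m$ is smooth and
\[
G:=\frac{1-g\eta}{\nu}-g\eta\left[\Big(\frac1\mu-\frac1\lambda\Big)\frac1v+\frac{(1+g)\Pi+gbY}{\lambda v^2}\right].
\]
The square bracket is positive, since $\Pi=N+p>0$. Suppose that $S'(\tau)=0$. Then $G(\tau)=0$, so $g>0$ and $g\eta(\tau)<1$. At $\tau$ we have $v'<0$ and
\[
\big((1+g)\Pi+gbY\big)'=(1+g)n+gby+bz(1-g\eta)>0.
\]
Thus the bracket has positive derivative, and $G'(\tau)<0$. It follows that $S''(\tau)<0$, contradicting~\eqref{eq-tau}.

\smallskip\noindent\emph{Step 5. Conclusion.} Step~1 shows that $\nu\in\mathcal A\cup\mathcal B$, and Steps~2 and~3 show that $\mathcal A\cap\mathcal B=\emptyset$. In particular, $b(\tau)=b_1$ implies $b'(\tau)<0$. So in each class one of the defining constraints is crossed transversally at $\tau$, while the constraints of the other class hold strictly. Near $u_2$, \eqref{eq-tau} holds uniformly for nearby parameters, by the $C^1$ dependence of the local stable manifold. Persistence now follows from continuous dependence on compact intervals.
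\end{proof}

\begin{proposition}\label{prop-est}
If $\nu\notin\mathcal A$, then
\begin{equation}\label{eq-up}
\nu+\Big(1-\frac{3c}\beta\Big)\mu\leq\frac{12c^2}{\alpha\beta^4}\,\lambda.
\end{equation}
If $\nu\in\mathcal A$, then $\lambda\leq M(\mu+\nu)$, with $M$ independent of $\lambda,\mu,\nu$.
\end{proposition}

\begin{proof}
\emph{First estimate.} Let $\nu\notin\mathcal A$. By Lemma~\ref{lem-ineq}$(iii)$, $b(\tau)\geq\beta$. Let $I\subset(\tau,0)$ be the interval on which $b$ decreases from $\beta$ to $0$. On $I$ we have $T\leq c+(1-v_2)\beta\leq2c$. Also $v_1-v_2\leq2c/\beta$. Therefore
\[
\frac{2c\lambda}{\beta}\geq\int_IN\dd\xi\geq\frac{\alpha}{4c}\int_I(\beta^2-b^2)\,T\dd\xi .
\]
By~\eqref{eq-YZ}, $T=(\mu+\nu)z+\mu Y'$. After an integration by parts, the last integral equals
\[
\tfrac23(\mu+\nu)\beta^3+\mu\beta^2Y(0)-2\mu\int_IbzY\dd\xi\ \geq\ \tfrac23(\mu+\nu)\beta^3-2c\mu\beta^2 .
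\]
This yields~\eqref{eq-up}.

\smallskip\noindent\emph{Second estimate.} Consider the points with $b_2\leq b\leq b_1$, $v_2\leq v\leq v_1$, and $Y,Z\geq0$. By~\eqref{eq-T} and $|b-w|\leq T$, their distance from $\{u_1,u_2\}$ is at most a constant times $T$. Since $N$ is smooth and vanishes at $u_1$ and $u_2$, we have $N\leq M_0T$ at these points, for some $M_0>0$. If $v(\tau)=v_1$, then
\[
\lambda(v_1-v_2)\leq M_0\int_\tau^{+\infty}(Y+Z)\dd\xi\leq M_0(\mu+\nu)(b_1-b_2).
\]
If $Z(\tau)=0$, then $\Phi(\tau)\geq0$ gives $\lambda\leq M_0b_1\mu$.
\end{proof}

\subsection{From one intermediate profile to all four}

\begin{theorem}\label{th-all}
If $\nu\in\mathcal A$, all four intermediate shocks have profiles. No profile of $1\to2$ is coplanar.
\end{theorem}

\begin{proof}
The orbit $\Gamma$ is a profile of $0\to2$. We treat the other shocks in turn.

\smallskip\noindent\emph{Step 1. The shock $1\to2$.} In the full phase space, $W^s(u_2)\setminus\{u_2\}$ is connected. It contains $\Gamma\subset W^u(u_0)$ and $\Gamma^-\subset\mathcal E$, so it has a point in neither of these open sets. By Lemma~\ref{lem-dich} and $P_2<P_3$, that point lies in $W^u(u_1)$. In particular, $P_1<P_2$. The only coplanar orbits entering $u_2$ are $\Gamma$ and $\Gamma^-$, which proves the last assertion of the theorem.

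\smallskip\noindent\emph{Step 2. The shock $0\to3$.} We work in the coplanar subspace and prove that $W^s(u_3)$ meets both $W^u(u_0)$ and $\mathcal E$. It suffices to show that its closure meets both $\Gamma$ and $\Gamma^-$.

On the line $\mathcal L=\{b=b_3,\ v=v_3\}$ we have $P=P_3+\frac12v_3^gY^2$. The Hessian of $P$ at $u_3$ is negative definite on the tangent plane of $W^s(u_3)$, so this plane is transversal to $\mathcal L$. A small loop around $u_3$ in $W^s(u_3)$ therefore winds once around $\mathcal L$. Move this loop by the backward flow, stopping each point when it reaches a fixed regular level of $P$ in $(P_1,P_2)$. By Lemma~\ref{lem-dich}, this deformation is defined for all times. By the same lemma and Dini's theorem, $\max\{P,P_2\}$ tends to $P_2$ uniformly on the moving loop.

The loop stays in $\{P<P_3\}$ and so keeps its winding number. Hence, for each $\varepsilon\neq0$, it meets at all times the surface
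\[
\mathcal H_\varepsilon:=\{v_3\leq v<1,\quad T=\varepsilon(1-v)(v-v_3)\},
\]
whose projection on the $(b,v)$-plane joins $(b_3,v_3)$ to infinity. By~\eqref{eq-P}, on $\mathcal H_\varepsilon$ we have
\[
P=P_H(v)+\tfrac12v^g\big[Y^2-\varepsilon^2(1-v)(v-v_3)^2\big],
\]
so the sublevel sets of $P$ in $\mathcal H_\varepsilon$ are compact. We obtain a point $q_\varepsilon\in\mathcal H_\varepsilon\cap\overline{W^s(u_3)}$ with $P(q_\varepsilon)\leq P_2$. On $[v_3,1)$, the function $P_H$ attains its minimum only at $v_2$. Thus $q_\varepsilon\to u_2$ as $\varepsilon\to0$, and $T(q_\varepsilon)$ has the sign of $\varepsilon$.

The backward orbit of $q_\varepsilon$ immediately satisfies $P<P_2$, so it leaves a fixed small ball centered at $u_2$. Until then $T$ keeps its sign, because $T=0$ implies $P\geq P_2$ in this ball. The exit time diverges as $\varepsilon\to0$. Hence any limit of the exit points has its forward orbit in the closed ball, and lies on the local stable manifold of $u_2$. By the sign of $T$, this limit is on $\Gamma$ if $\varepsilon\to0^+$ and on $\Gamma^-$ if $\varepsilon\to0^-$. Both limits belong to the closed invariant set $\overline{W^s(u_3)}$.

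\smallskip\noindent\emph{Step 3. The shock $1\to3$.} We first check that all profiles of $2\to3$ are coplanar. We have
\[
\mu\tilde w'=\tilde w-\tilde b,\qquad \nu\tilde b'=v\tilde b-\tilde w.
\]
A nontrivial solution with $\tilde w\tilde b\leq0$ at some point has $\tilde w\tilde b<0$ afterwards, and then $|\tilde w|$ grows exponentially. So a profile that is not coplanar has $\tilde w\tilde b>0$ throughout, and $|\mu\tilde w+\nu\tilde b|$ decreases whenever $v<1$. Such a profile cannot start from $u_2$.

Now take a small two-dimensional sphere around $u_3$ in $W^s(u_3)$, symmetric under $(\tilde w,\tilde b)\mapsto-(\tilde w,\tilde b)$. Its coplanar points form the equator. By Step~2, the open sets $W^u(u_0)$ and $\mathcal E$ both meet the equator, so both meet each open hemisphere. By connectedness, a hemisphere contains a point in neither set. By Lemma~\ref{lem-dich} and the previous paragraph, this point lies in $W^u(u_1)$.
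\end{proof}

\section{Threshold and qualitative properties of profiles}\label{section-4}

To exclude profiles, we use the following counterpart of the reduction in~\cite[Section~4]{MST-23}.

\begin{description}[leftmargin=*]
\item[Reduction to a singular first-order system.]
Suppose that $\bar\nu\in\mathcal C$ for the viscosities $(\lambda,\bar\mu)$. Along the corresponding orbit $\Gamma$ we have $v'<0$, so we can write $w=W(v)$ and $b=B(v)$. These functions are continuous on $[v_2,v_1]$ and solve
\begin{equation}\label{eq-red}
\begin{cases}
\dot W=\dfrac{\lambda\bar Y}{\bar\mu\bar N}>0,\qquad \dot B=\dfrac{\lambda\bar Z}{\bar\nu\bar N}>0, & v_2<v<v_1,\\[8pt]
W(v_i)=B(v_i)=b_i, & i=1,2,
\end{cases}
\end{equation}
where $\bar Y,\bar Z,\bar N$ are evaluated at $(W(v),B(v),v)$.
\end{description}

Fix $\mu\leq\bar\mu$ and $\nu\leq\bar\nu$, and put
\[
\Lambda:=\lambda(v-v_2)+\mu b_2(w-b_2).
\]
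In the five-dimensional phase space, we define the closed set
\begin{align*}
\mathcal K:={}&\{v\geq v_1\}\ \cup\ \{v_2\leq v\leq v_1:\ w\leq W(v)\text{ or }b\leq B(v)\}\\
&\cup\ \{v\leq v_2:\ \Lambda\geq0\text{ and }b\geq b_2\}.
\end{align*}
It contains no point of the hyperbola with $v<v_2$, because such points have $w>b_2$ and hence $\Lambda<0$.

\begin{proposition}\label{prop-barrier}
Add a smooth function $r(v)\geq0$ to the right side of~\eqref{eq-v}. A solution of the resulting system that starts in $\mathcal K$ stays in $\mathcal K$, forward in $\xi$, as long as $p>0$.
\end{proposition}

\begin{proof}
By continuous dependence, we may assume that $r>0$. Since $\mathcal K$ is closed, it suffices to show that a solution starting at a point of $\mathcal K$ with $p>0$ stays in $\mathcal K$ for a short time. This is clear if $v>v_1$.

\smallskip\noindent\emph{Step 1. Points with $v=v_1$.} If $b<b_1$, the point is interior to $\mathcal K$. If $b\geq b_1$, then~\eqref{eq-tan} with $\bar u=u_1$ gives $N\leq0$, so $v'>0$.

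\smallskip\noindent\emph{Step 2. Points with $v_2<v<v_1$.} The point is interior unless $w\geq W(v)$ and $b\geq B(v)$, with at least one equality. We apply~\eqref{eq-tan} with $\bar u=(W(v),B(v),v)$, where $\bar S>0$ and $\bar F>0$ by Proposition~\ref{prop-ABC}.

If $b=B(v)$, the inequality $\bar S>0$ gives
\[
\frac N{\bar N}\leq1+\frac{g\bar Y}{v\bar N}(w-W)\leq1+\frac{w-W}{\bar Z}=\frac Z{\bar Z}.
\]
In particular $Z>0$, and by~\eqref{eq-red},
\[
\big(b-B(v)\big)'=-\frac Z\nu+\frac{\bar Z(N-r)}{\bar\nu\bar N}<Z\Big(\frac1{\bar\nu}-\frac1\nu\Big)\leq0 .
\]
If $w=W(v)$, the inequality $\bar F>0$ gives
\[
\frac N{\bar N}\leq1+\frac{g\bar Z-vB}{v\bar N}(b-B)\leq1+\frac{b-B}{\bar Y}=\frac Y{\bar Y},
\]
and $(w-W(v))'<Y(1/\bar\mu-1/\mu)\leq0$ follows in the same way.

\smallskip\noindent\emph{Step 3. If $v\leq v_2$, $b\geq b_2$, and $\Lambda=0$, then $\Lambda'>0$.} Put $d:=v_2-v$ and $q:=\frac12|\bb-\bb_2|^2$. Using $j=v_2+p_2+\frac12b_2^2$ and $\Lambda=0$, we find
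\[
\Lambda'=\Big(\frac\lambda\mu-1\Big)d+(p-p_2+q)+r .
\]
It is enough to show that $p-p_2+q\geq0$. This is clear for the barotropic gas, and also when $q\geq p_2$. For the ideal gas,
\[
Q\geq Q(\bb,\bb,v)=Q_2+p_2d+\tfrac12d^2+d\,|b_2|(b-b_2)-(1-v)q\geq Q_2+p_2d-(1-v)q.
\]
If $q<p_2$, Lemma~\ref{lem-amp} then gives
\[
v(p-p_2+q)\geq(1+g)p_2d+\big((1+g)v-g\big)q\geq(1+g)\,d\,(p_2-q)\geq0 .
\]

\smallskip\noindent\emph{Step 4. Points with $v<v_2$.} Here $\Lambda\geq0$ implies $w<b_2$. On the face $b=b_2$ we therefore have $\nu b'=(v-v_2)b_2+b_2-w>0$. The face $\Lambda=0$ is covered by Step~3.

\smallskip\noindent\emph{Step 5. Points with $v=v_2$.} Suppose first that $b>b_2$, so that $w\leq b_2$. If $w=b_2$, then $w'<0$ and $\Lambda'>0$. Thus, for short positive times, we always have $w<b_2<b$ and $\Lambda>0$. Such points belong to $\mathcal K$ on both sides of $v=v_2$.

Suppose next that $b\leq b_2$. By~\eqref{eq-tan} with $\bar u=u_2$, we have $v'>0$. Since $W,B\geq b_2$, it suffices to show that $\min\{w,b\}<b_2$ for short positive times. Only the case $b=b_2\leq w$ needs attention. If $w>b_2$, then $b'<0$. If $w=b_2$, then $b'=0$ and $\nu b''=b_2v'<0$.
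\end{proof}

\begin{corollary}\label{cor-C}
Let $\bar\nu\in\mathcal C$ for $(\lambda,\bar\mu)$. If $\mu\leq\bar\mu$ and $\nu\leq\bar\nu$, then the shocks $0\to3$ and $1\to3$ have no profiles. In particular, $\nu\notin\mathcal A$ for $(\lambda,\mu)$.
\end{corollary}

\begin{proof}
The point $u_0$ is interior to $\mathcal K$, and $p>0$ on $W^u(u_0)$. By Proposition~\ref{prop-barrier}, $W^u(u_0)\subset\mathcal K$. By Lemma~\ref{lem-rest}$(iii)$, one branch of $W^s(u_1)$ lies in $\mathcal O(u_1)$ near $u_1$. By Lemma~\ref{lem-trap}, this branch is contained in the open set $W^u(u_0)$. The inclination lemma~\cite{PdM-82} states that the forward images of a disc transversal to the stable manifold of a hyperbolic rest point accumulate on its whole unstable manifold. Hence
\[
W^u(u_1)\subset\overline{W^u(u_0)}\subset\mathcal K .
\]
Since $u_3\notin\mathcal K$, the first claim follows. The second follows from Theorem~\ref{th-all}.
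\end{proof}

The state $u_2$ lies on the boundary of $\mathcal K$. To exclude profiles ending there, we use the barrier of a nearby system.

\begin{corollary}\label{cor-B}
If $\nu_0\in\mathcal B$, then no intermediate shock has a profile for any $\nu\leq\nu_0$. In particular, $(0,\nu_0]\subset\mathcal B$.
\end{corollary}

\begin{proof}
Suppose that $u$ is such a profile. Decrease slightly the constant $e$ for the ideal gas, or $K$ for the barotropic gas, and mark the new quantities with hats. Then $r:=p-\hat p$ is a positive function of $v$ alone. If the change is small enough, then $(A_2)$ still holds, $\hat p>0$ along $u$, and $\nu_0\in\hat{\mathcal B}$. Since $\hat R<R$, Lemma~\ref{lem-rest}$(i)$ gives $\hat v_1<v_1$ and $\hat v_2>v_2$.

The sets $\hat{\mathcal A}$ and $\hat{\mathcal B}$ are open and disjoint, and $\hat{\mathcal A}$ contains all large resistivities by~\eqref{eq-up}. Hence there is $\bar\nu>\nu_0$ in $\hat{\mathcal C}$. The corresponding set $\hat{\mathcal K}$ contains $u_0$ and $u_1$ in its interior, and it contains neither $u_2$ nor $u_3$. But $u$ solves the new system with the additional term $r$. This contradicts Proposition~\ref{prop-barrier}. The last claim follows from Proposition~\ref{prop-ABC}.
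\end{proof}

\begin{proposition}\label{prop-thr}
Let $\nu_*:=\inf\mathcal A$. Then
\[
\mathcal A=(\nu_*,+\infty),\qquad \mathcal B=(0,\nu_*),\qquad \mathcal C=\{\nu_*\}\setminus\{0\}.
\]
\end{proposition}

\begin{proof}
The set $\mathcal A$ is open and nonempty. By Corollaries~\ref{cor-C} and~\ref{cor-B}, every positive number smaller than an element of $\mathcal B\cup\mathcal C$ also lies outside $\mathcal A$. Hence $\mathcal A=(\nu_*,+\infty)$. Assume that $\nu_*>0$. Since $\mathcal B$ is open, Corollary~\ref{cor-B} gives $\mathcal B=(0,\nu_\sharp)$ for some $\nu_\sharp\in[0,\nu_*]$, and $\nu_*\in\mathcal C$.

Suppose that $\nu_\sharp<\nu_*$. The coplanar vector field is analytic in $(u,\nu)$, so its local stable and unstable manifolds depend analytically on $\nu$. In a small box around $u_1$, the local unstable manifold is the zero set of a function $\psi(u,\nu)$ that is analytic for $\nu$ near $\nu_*$. Choose $\xi_1$ such that $\Gamma(\xi_1)$ is interior to this box when $\nu=\nu_*$. The function $\nu\mapsto\psi(\Gamma(\xi_1),\nu)$ is then analytic near $\nu_*$.

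For $\nu$ slightly smaller than $\nu_*$, the orbit $\Gamma$ is monotone and tends to $u_1$ at $-\infty$. It therefore stays in the box for $\xi\leq\xi_1$, and the function vanishes. By analyticity it also vanishes for $\nu$ slightly larger than $\nu_*$. For these values, however, $\Gamma\subset W^u(u_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
In view of Proposition~\ref{prop-thr}, the case $\nu>\nu_*$ is Theorem~\ref{th-all} and the case $\nu<\nu_*$ is Corollary~\ref{cor-B}.

Let $\nu=\nu_*>0$. Then $\Gamma$ is a strictly monotone coplanar profile of $1\to2$, and it is the only coplanar one because $\Gamma^-\subset\mathcal E$. Corollary~\ref{cor-C} excludes $0\to3$ and $1\to3$. Since $u_0$ is a hyperbolic source, a profile of $0\to2$ would persist for slightly smaller $\nu$, which is impossible.

Rescaling $\xi$ shows that $\nu_*/\lambda$ depends on the viscosities only through $\mu/\lambda$. This function is continuous by the persistence statement in Proposition~\ref{prop-ABC}, and nonincreasing by Corollary~\ref{cor-C}. Finally, \eqref{eq-est} follows from Proposition~\ref{prop-est}.
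\end{proof}

\begin{remark}\label{rem-zero}
The value $\nu_*=0$ has to be allowed. Take a barotropic gas, fix $j>1+K$, and let $c\to0$. Then $(A_2)$ holds for small $c$, with $\alpha=1$ and $\beta^2\to2(j-1-K)$. By~\eqref{eq-est}, for each fixed $\mu/\lambda$ we have $\nu_*=0$ once $c$ is small enough. For these fluxes, all four intermediate shocks have profiles at every positive resistivity.
\end{remark}

\end{document}
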